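\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mon}{Mon}

\def\D{{\mathcal D}}
\def\PP{{\mathcal P}}
\def\w{\omega}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}

\begin{document}

\title{Cohen--Macaulay oriented graphs with nontrivial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

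\keywords{Cohen--Macaulay, weighted oriented graph, edge ideal, Serre condition, regularity, linear quotients.}
\subjclass[2020]{Primary 13F55; Secondary 05C22, 05E40, 13H10.}

\begin{abstract}
Let $\D$ be a weighted oriented graph in which every vertex other than a source or a sink has weight at least $2$. With no restriction on the underlying graph, we give a combinatorial criterion for the edge ideal $I(\D)$ to be Cohen--Macaulay. The criterion is independent of the field and is equivalent to Serre's condition $(S_2)$. We also give formulas for depth and regularity. For arbitrary weights, we show that Cohen--Macaulayness is equivalent to a Serre condition whose index depends only on the vertices of weight $1$. We also prove that every weighted orientation of a whiskered graph is sequentially Cohen--Macaulay, as predicted by H\`a, Lin, Morey, Reyes and Villarreal.
\end{abstract}

\maketitle

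\section{Introduction}\label{intro-section}

Let $\D=(V,E)$ be an \emph{oriented graph}, obtained by directing the edges of a finite simple graph $G$, and let $\w\colon V\to\{1,2,\dots\}$ be a \emph{weight function}. We regard the vertices as the variables of a polynomial ring $R=K[V]$ over a field $K$. The \emph{edge ideal} of the weighted oriented graph $\D$ is
$$I(\D)=\big(uv^{\w(v)} ~\big|~ (u,v)\in E\big).$$
A \emph{source} is a vertex with no incoming edge, and a \emph{sink} is a vertex with no outgoing edge; an isolated vertex is both. We call a vertex \emph{light} if it has weight $1$ and is neither a source nor a sink. We call $\D$ \emph{fully weighted} if it has no light vertices.

These ideals first arose as initial ideals of the vanishing ideals that define projective nested Cartesian codes \cite{CNL}, and the oriented graphs occurring there are fully weighted. The main problem about them, taken up in \cite{GMSVV,HLMRV,PRT}, is to decide from $\D$ whether $R/I(\D)$ is Cohen--Macaulay. It has been solved one class of underlying graphs at a time: for forests \cite{GMSVV}, whiskered and bipartite graphs \cite{HLMRV}, K\"onig graphs \cite{PRV}, cycles \cite{SS}, chordal and simplicial graphs \cite{Saha}, and graphs of girth at least five \cite{DT}. Pitones, Reyes and Toledo \cite{PRT} proposed a general answer, namely that $I(\D)$ is Cohen--Macaulay when it is unmixed and $I(G)$ is Cohen--Macaulay, but this was disproved in \cite{SSTY}. Formulas for depth and regularity have likewise been found for special underlying graphs, often in the fully weighted case (see \cite{KBLO,ZXWT}).

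When all weights are $1$, some restriction on $G$ is to be expected. Every barycentric subdivision is the independence complex of a graph, so the Cohen--Macaulayness of $I(G)$ is a topological condition that depends on $K$ \cite{Reisner}. It also does not imply shellability (see \cite{VT} for minimal examples). Our main result is that these difficulties disappear for fully weighted oriented graphs, whatever the underlying graph.

For $F\subseteq V$, let $N^-(F)$ be the set of vertices with an edge directed into $F$. A set of vertices is \emph{independent} if it contains no edge of $G$.

\begin{theorem}[Theorem \ref{thm.CM}]\label{intro.CM}
Let $\D$ be a fully weighted oriented graph. The following are equivalent:
\begin{enumerate}
\item[(a)] $R/I(\D)$ is Cohen--Macaulay;
\item[(b)] $R/I(\D)$ satisfies Serre's condition $(S_2)$;
\item[(c)] for every independent set $F$, the oriented graph $\D_F=\D\setminus N^-(F)$ has the following two properties:
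\begin{enumerate}
\item[(C1)] $\D_F$ has as many sources as $\D$;
\item[(C2)] if two distinct vertices have no neighbor in $F$ and are not sources of $\D_F$, then their in-neighborhoods in $\D_F$ are different;
\end{enumerate}
\item[(d)] $I(\D)$ is unmixed and its polarization $I(\D)^{\pol}$ has dual linear quotients.
\end{enumerate}
In particular, the Cohen--Macaulayness of $R/I(\D)$ does not depend on $K$.
\end{theorem}

A bipartite graph directed from one side to the other is fully weighted. Thus Theorem \ref{intro.CM} extends to all underlying graphs the fact that Cohen--Macaulay bipartite graphs admit a combinatorial description \cite{HH}, are shellable \cite{EV}, and are detected by $(S_2)$ \cite{HYZ}. An equivalence between $(S_2)$ and Cohen--Macaulayness is also known for cogeneric monomial ideals \cite{MSY}. We show that deciding (c) is coNP-complete, so the quantifier over independent sets cannot be traded for a polynomial time test unless $\mathrm{P}=\mathrm{NP}$.

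Theorem \ref{intro.CM} comes from a computation of depth that needs no Cohen--Macaulay hypothesis and that also yields the regularity. Call $T\subseteq V$ \emph{closed} if $T$ is the set of sources of $\D\setminus N^-(T)$. For a closed set $T$, put
$$J_T=\bigcap_{a\in N^-(T)}\big(v^{\w(v)} ~\big|~ v\in T,\ (a,v)\in E\big)\subseteq K[T],$$
where $J_T=K[T]$ if $N^-(T)=\emptyset$.

\begin{theorem}[Theorem \ref{thm.formulas}]\label{intro.formulas}
Let $\D$ be a fully weighted oriented graph. Then
$$\depth R/I(\D)=\min_T\ \depth J_T,\qquad
\reg R/I(\D)=\max_T\Big\{\reg J_T+\sum_{v\notin T\cup N^-(T)}(\w(v)-1)\Big\},$$
where $T$ runs over the closed sets of $\D$.
\end{theorem}

To prove these results we view $R/I(\D)$ as a module over the subring generated by the powers $v^{\w(v)}$. It is a direct sum of Stanley--Reisner rings, and the complexes involved are the degree complexes of Hochster \cite{Hochster} and Takayama \cite{Takayama}. One of them is the independence complex of $G$, so the individual summands can be arbitrarily complicated. The new step is to treat all the summands at once, by sorting independent sets according to their in-neighborhoods. We show that the resulting pieces determine the depth and the regularity exactly. In the fully weighted case each piece is an ideal of a polynomial ring, and such an ideal satisfies $(S_2)$ as a module only if it is principal.

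Theorem \ref{intro.CM} does not extend to arbitrary weights. It already fails with three pairwise nonadjacent light vertices (Example \ref{ex.light}). The reduction to pieces is valid in general, however, and it bounds the failure in terms of the light vertices alone.

\begin{theorem}[Theorem \ref{thm.Serre}]\label{intro.Serre}
Let $\D$ be any weighted oriented graph, and let $\iota$ be the number of independent sets consisting of light vertices, the empty set included. Then $R/I(\D)$ is Cohen--Macaulay if and only if it satisfies $(S_{\iota+1})$.
\end{theorem}

Our last result concerns whiskered graphs, again with arbitrary weights. H\`a, Lin, Morey, Reyes and Villarreal proved the following statement when at most one edge $(x_i,y_i)$ starts at a non-source of weight greater than $1$ \cite[Theorems 3.13 and 4.3]{HLMRV}. They predicted that it holds in general \cite[Remark 4.5]{HLMRV}.

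\begin{theorem}[Theorem \ref{thm.whiskers}]\label{intro.whiskers}
Let $\D$ be a weighted oriented graph whose underlying graph has a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ in which every $y_i$ is a leaf. Then $I(\D)^{\pol}$ has dual linear quotients, and $R/I(\D)$ is sequentially Cohen--Macaulay.
\end{theorem}

Here, and in Theorem \ref{intro.CM}, we obtain linear quotients from an explicit prime filtration of $R/I(\D)$. This avoids any analysis of the vertex covers of the polarization.

Section \ref{prel-section} fixes notation and recalls the results that we use. Section \ref{depth-section} contains the reduction to pieces and the proofs of Theorems \ref{intro.formulas} and \ref{intro.Serre}. In Section \ref{CM-section} we prove Theorem \ref{intro.CM} and give examples. Section \ref{whisker-section} treats whiskered graphs.

\section{Preliminaries}\label{prel-section}

We refer to \cite{BH,HHbook} for unexplained terminology. The zero module has depth $\infty$ and regularity $-\infty$. For $Z\subseteq V$, we write $\Mon(Z)$ for the set of monomials in the variables of $Z$. The sets of in-neighbors and out-neighbors of a vertex $v$ are denoted by $N^-(v)$ and $N^+(v)$.

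A Noetherian ring $B$ satisfies $(S_\ell)$ if $\depth B_\pp\ge\min\{\ell,\dim B_\pp\}$ for every prime $\pp$. If $I\subseteq R$ is a homogeneous ideal and $R/I$ satisfies $(S_2)$, then $I$ is \emph{unmixed}, meaning that its associated primes all have the same height \cite{Hartshorne}. We shall need the syzygy theorem.

\begin{theorem}[\cite{EG}]\label{thm.EG}
Let $B$ be a regular local ring containing a field, and let $M$ be a finitely generated $B$-module with $\depth M_\qq\ge\min\{\ell,\dim B_\qq\}$ for every prime $\qq$. If the rank of $M$ is less than $\ell$, then $M$ is free.
\end{theorem}

A squarefree monomial ideal has \emph{dual linear quotients} if its Alexander dual has linear quotients. A monomial ideal $I$ is \emph{pretty clean} \cite{HP} if there is a multigraded filtration $0=M_0\subset\dots\subset M_s=R/I$ in which $M_k/M_{k-1}$ is a shift of $R/P_k$ for a prime $P_k$, and $P_k\subsetneq P_l$ never holds for $k<l$. The next statement combines \cite[Theorem 3.10]{SJ}, Dress's criterion for shellability \cite{Dress}, and \cite[Proposition 8.2.5]{HHbook}.

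\begin{theorem}\label{thm.clean}
If a monomial ideal $I$ is pretty clean, then $I^{\pol}$ has dual linear quotients.
\end{theorem}

We use it in the following form.

\begin{lemma}\label{lem.filtration}
Let $I\subsetneq R$ be a monomial ideal. Suppose that the monomials outside $I$ are partitioned into classes $m_i\Mon(Z_i)$, $1\le i\le s$, such that
\begin{enumerate}
\item every monomial multiple of a member of the $i$th class lies in $I$ or in a class of index at least $i$; and
\item $|Z_1|\ge\dots\ge|Z_s|$.
\end{enumerate}
Then $I^{\pol}$ has dual linear quotients and $R/I$ is sequentially Cohen--Macaulay. Moreover, $R/I$ is Cohen--Macaulay if and only if $|Z_1|=|Z_s|$.
\end{lemma}

\begin{proof}
By (1), the span $I_i$ of $I$ and the classes of index at least $i$ is an ideal, and $I_i/I_{i+1}$ is a shift of $K[Z_i]=R/(V\setminus Z_i)$. By (2), the chain $I=I_{s+1}\subset\dots\subset I_1=R$ gives a pretty clean filtration, so Theorem \ref{thm.clean} applies. Grouping the factors of equal dimension gives a filtration with Cohen--Macaulay factors of increasing dimensions, so $R/I$ is sequentially Cohen--Macaulay. If $|Z_1|=|Z_s|$, there is only one such factor. Otherwise $I_s/I$ is a nonzero submodule of dimension less than $\dim R/I$, and $I$ is not unmixed.
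\end{proof}

For a monomial $m\in R$, set $F(m)=\{v\in V ~|~ v^{\w(v)}\text{ divides }m\}$. By the definition of $I(\D)$,
\begin{equation}\label{eq.standard}
m\notin I(\D)\iff\text{no vertex of }N^-(F(m))\text{ divides }m.
\end{equation}
In particular, $F(m)$ is independent whenever $m\notin I(\D)$.

For an independent set $F$, let $\cl(F)$ be the set of sources of $\D_F=\D\setminus N^-(F)$. Thus
$$\cl(F)=\{v\in V\setminus N^-(F) ~|~ N^-(v)\subseteq N^-(F)\}.$$
The operator $\cl$ need not preserve inclusions. For a closed set $T$, let $\PP_T$ be the family of independent sets $F$ with $\cl(F)=T$.

\begin{lemma}\label{lem.closure}
Let $\D$ be an oriented graph.
\begin{enumerate}
\item If $F$ is independent, then $\cl(F)$ is a closed set containing $F$, and $N^-(\cl(F))=N^-(F)$.
\item Every closed set $T$ is independent, and
\begin{align*}
\PP_T&=\{F\text{ independent} ~|~ N^-(F)=N^-(T)\}\\
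&=\{F\subseteq T ~|~ F\cap N^+(a)\ne\emptyset\text{ for all }a\in N^-(T)\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
An independent set $F$ is disjoint from $N^-(F)$, so $F\subseteq\cl(F)$. By definition $N^-(\cl(F))\subseteq N^-(F)$, and hence equality holds. It follows that $\cl(F)$ is closed, which proves (1).

No edge joins two sources of an oriented graph, so closed sets are independent. By (1), the sets $\cl(F)$ and $N^-(F)$ determine each other. This gives the first description of $\PP_T$. The second follows because every member of $\PP_T$ is contained in $T$.
\end{proof}

\section{Depth and regularity of weighted oriented graphs}\label{depth-section}

In this section $\D$ has arbitrary weights unless we say otherwise. The weight of a source does not appear in $I(\D)$, and it is convenient here to give \emph{every source weight $2$}.

\begin{notation}\label{not.pieces}
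Let $H=\{v\in V ~|~ \w(v)\ge2\}$. The tail of any edge is then either light or in $H$. For $F\subseteq V$, put $A(F)=N^-(F)\cap H$. For $A\subseteq H$, define
\begin{align*}
\Delta_A&=\{F\text{ independent} ~|~ A(F)\subseteq A\},\\
Q_A&=\{F\text{ independent} ~|~ A(F)=A\},
\end{align*}
and set $e(A)=\sum_{v\in V\setminus A}(\w(v)-1)$. Both $\Delta_A$ and $\Delta_A\setminus Q_A$ are closed under taking subsets.

Let $t_v=v^{\w(v)}$, and let $S=K[t_v ~|~ v\in V]$, graded as a subring of $R$. Stanley--Reisner rings are taken as quotients of $S$. We define $K[Q_A]$ by the exact sequence
\begin{equation}\label{eq.ses}
0\rightarrow K[Q_A]\rightarrow K[\Delta_A]\rightarrow K[\Delta_A\setminus Q_A]\rightarrow0.
\end{equation}
It has a basis consisting of the monomials of $S$ whose supports belong to $Q_A$.

For a finitely generated graded $S$-module $M$, set $\reg M=\max\{i+j ~|~ H^i_{S_+}(M)_j\ne0\}$. Since $R$ is finite over $S$, the depth and regularity of a graded $R$-module are the same over $R$ and over $S$.
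\end{notation}

The following lemma is the decomposition underlying the formulas of \cite{Hochster,Takayama}, written out for $I(\D)$.

\begin{lemma}\label{lem.sum}
As a graded $S$-module,
$$R/I(\D)\cong\bigoplus_b K[\Delta_{H\setminus\supp b}](-\deg b),$$
where $b$ runs over the monomials of $R$ with $\deg_vb<\w(v)$ for all $v$. Every $A\subseteq H$ has the form $H\setminus\supp b$, and the largest degree of such a $b$ is $e(A)$.
\end{lemma}

\begin{proof}
Every monomial of $R$ is uniquely a product $b\mu$ with $b$ as above and $\mu$ a monomial of $S$. We have $\supp b\subseteq H$ and $F(b\mu)=\supp\mu$. By (\ref{eq.standard}), $b\mu\notin I(\D)$ if and only if $\supp\mu$ is independent and $A(\supp\mu)$ is disjoint from $\supp b$. This gives the decomposition. For the last statement, take $b=\prod_{v\notin A}v^{\w(v)-1}$.
\end{proof}

Each $K[\Delta_A]$ is filtered by modules $K[Q_B]$. For a single $A$, this gives only bounds on depth and regularity. The bounds become exact when all $A$ are considered together.

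\begin{theorem}\label{thm.pieces}
Let $\D$ be a weighted oriented graph. For every prime $\pp$ of $S$,
$$\depth\,(R/I(\D))_\pp=\min_{A\subseteq H}\ \depth K[Q_A]_\pp.$$
Moreover, $\reg R/I(\D)=\max_{A\subseteq H}\{\reg K[Q_A]+e(A)\}$.
\end{theorem}

\begin{proof}
If $F\subseteq F'$, then $A(F)\subseteq A(F')$. Listing the subsets of $A$ by cardinality, we therefore obtain a filtration of $K[\Delta_A]$ with factors $K[Q_B]$, $B\subseteq A$, and a filtration of $K[\Delta_A\setminus Q_A]$ with factors $K[Q_B]$, $B\subsetneq A$.

Let $\delta=\depth\,(R/I(\D))_\pp$. By Lemma \ref{lem.sum}, $\delta=\min_A\depth K[\Delta_A]_\pp$, so the first filtration gives $\delta\ge\min_B\depth K[Q_B]_\pp$. For the reverse inequality, we show by induction on $|A|$ that $\depth K[Q_A]_\pp\ge\delta$. The second filtration and the induction hypothesis give $\depth K[\Delta_A\setminus Q_A]_\pp\ge\delta$; for $A=\emptyset$ this module is zero. Since also $\depth K[\Delta_A]_\pp\ge\delta$, the claim follows from the depth lemma applied to (\ref{eq.ses}).

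Let $\rho=\reg R/I(\D)$. By Lemma \ref{lem.sum}, $\rho=\max_A\{\reg K[\Delta_A]+e(A)\}$. Every vertex of $H$ has weight at least $2$, so
\begin{equation}\label{eq.e}
e(B)\ge e(A)+1\quad\text{whenever }B\subsetneq A\subseteq H.
\end{equation}
The first filtration thus gives $\rho\le\max_B\{\reg K[Q_B]+e(B)\}$. Conversely, we show by induction on $|A|$ that $\reg K[Q_A]\le\rho-e(A)$. The second filtration, the induction hypothesis and (\ref{eq.e}) give $\reg K[\Delta_A\setminus Q_A]\le\rho-e(A)-1$. The local cohomology sequence of (\ref{eq.ses}) now yields
$$\reg K[Q_A]\le\max\{\reg K[\Delta_A],\ \reg K[\Delta_A\setminus Q_A]+1\}\le\rho-e(A).\qedhere$$
\end{proof}

Suppose that $\D$ is fully weighted. Then $A(F)=N^-(F)$ for all $F$. By Lemma \ref{lem.closure}, the nonempty families $Q_A$ are exactly the families $\PP_T$, with $T$ closed and $A=N^-(T)$, and
\begin{equation}\label{eq.ideal}
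K[Q_{N^-(T)}]\cong\bigcap_{a\in N^-(T)}\big(t_v ~|~ v\in T\cap N^+(a)\big)\ \subseteq\ K[t_v ~|~ v\in T].
\end{equation}

\begin{theorem}\label{thm.formulas}
Let $\D$ be a fully weighted oriented graph. Then
$$\depth R/I(\D)=\min_T\ \depth J_T,\qquad
\reg R/I(\D)=\max_T\Big\{\reg J_T+\sum_{v\notin T\cup N^-(T)}(\w(v)-1)\Big\},$$
where $T$ runs over the closed sets of $\D$.
\end{theorem}

\begin{proof}
Let $T$ be closed and let $A=N^-(T)$. The ideal $J_T$ is the extension of the ideal (\ref{eq.ideal}) to $K[T]$. Hence, as an $S$-module, $J_T$ is the direct sum of the modules $K[Q_A](-\deg b)$, where $b\in\Mon(T)$ and $\deg_vb<\w(v)$ for all $v$. It follows that
$$\depth J_T=\depth K[Q_A],\qquad \reg J_T=\reg K[Q_A]+\sum_{v\in T}(\w(v)-1).$$
Now apply Theorem \ref{thm.pieces}. Every source of $\D$ lies in $T\cup N^-(T)$ and no source is the head of an edge, so the formulas do not involve the weights of the sources.
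\end{proof}

We next apply Theorem \ref{thm.pieces} to Serre's conditions.

\begin{lemma}\label{lem.Serre}
Let $\D$ be a weighted oriented graph, let $c=\hgt I(\D)$, and let $d=\dim R/I(\D)$. Suppose that $R/I(\D)$ satisfies $(S_\ell)$ for some $\ell\ge2$. Then
$$\depth K[Q_A]_\pp\ge\min\{\ell,\hgt\pp-c\}$$
for all $A\subseteq H$ and all primes $\pp$ of $S$. Furthermore, every maximal member of $Q_A$ has $d$ elements.
\end{lemma}

\begin{proof}
The extension $S\subseteq R$ is finite and flat. Thus the primes $P$ of $R$ over $\pp$ have the same height as $\pp$, and $\depth\,(R/I(\D))_\pp$ is the least of the numbers $\depth\,(R/I(\D))_P$. Since $I(\D)$ is unmixed, each nonzero ring $(R/I(\D))_P$ has dimension $\hgt\pp-c$. The inequality now follows from Theorem \ref{thm.pieces}.

If $F$ is maximal in $Q_A$, then $\pp=(t_v ~|~ v\notin F)$ is an associated prime of $K[Q_A]$. The inequality gives $\hgt\pp\le c$, that is, $|F|\ge d$. On the other hand, $\sqrt{I(\D)}=I(G)$, so no independent set has more than $d$ elements.
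\end{proof}

\begin{theorem}\label{thm.Serre}
Let $\D$ be a weighted oriented graph, and let $\iota$ be the number of independent sets consisting of light vertices, the empty set included. Then $R/I(\D)$ is Cohen--Macaulay if and only if it satisfies $(S_{\iota+1})$.
\end{theorem}

\begin{proof}
Assume $(S_{\iota+1})$, and let $c$ and $d$ be as in Lemma \ref{lem.Serre}. Adjoining an indeterminate to $K$, we may assume that $K$ is infinite. By Theorem \ref{thm.pieces}, it suffices to show that $M=K[Q_A]$ has depth $d$ whenever $Q_A\neq\emptyset$.

We first count the maximal members of $Q_A$. Let $L$ be the set of light vertices, and put
$$V_A=\{v\in V\setminus A ~|~ N^-(v)\cap H\subseteq A\}.$$
Every $F\in Q_A$ is contained in $V_A$, and every independent set between $F$ and $V_A$ belongs to $Q_A$. If $(u,v)$ is an edge inside $V_A$, then $u\notin H$, so $u\in L$. Thus $V_A\setminus L$ is independent. A maximal $F\in Q_A$ therefore consists of $F\cap L$ and all vertices of $V_A\setminus L$ with no neighbor in $F\cap L$. In particular, $F$ is determined by $F\cap L$, and $Q_A$ has at most $\iota$ maximal members.

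Now give every $t_v$ degree $1$. By Lemma \ref{lem.Serre}, $M$ has dimension $d$, and its multiplicity is the number of maximal members of $Q_A$. Let $B\subseteq S$ be generated by a linear system of parameters for $M$. Then $B$ is a polynomial ring in $d$ variables, and $M$ is a finitely generated $B$-module of rank at most $\iota$.

If a prime $\pp$ in the support of $M$ contracts to $\qq\subset B$, then $\dim S/\pp=\dim B/\qq$, so $\hgt\pp-c=\hgt\qq$. Lemma \ref{lem.Serre} therefore gives $\depth M_\qq\ge\min\{\iota+1,\hgt\qq\}$ for every prime $\qq$ of $B$. By Theorem \ref{thm.EG}, $M$ is free over $B$. Hence $\depth M=d$.
\end{proof}

\section{Cohen--Macaulay fully weighted oriented graphs}\label{CM-section}

We now prove the main result. The first step is to restate condition (C2) in terms of the families $\PP_T$. The argument parallels the relation between the anti-exchange property and unique minimal generating sets in convex geometries \cite{EJ}.

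\begin{lemma}\label{lem.twins}
For an oriented graph $\D$, the following are equivalent:
\begin{enumerate}
\item condition {\rm(C2)} holds for every independent set $F$;
\item for every closed set $T$, the inclusion-minimal sets among the $T\cap N^+(a)$, $a\in N^-(T)$, are singletons;
\item for every closed set $T$, there is $T^\circ\subseteq T$ with $\PP_T=\{F ~|~ T^\circ\subseteq F\subseteq T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2). Let $C$ be one of the minimal sets, and put $F=T\setminus C$. By Lemma \ref{lem.closure}(2), $F\notin\PP_T$. By the minimality of $C$, we have $F\cup\{v\}\in\PP_T$ for every $v\in C$. Hence
$$N^-(v)\setminus N^-(F)=N^-(T)\setminus N^-(F)\ne\emptyset\quad\text{for all }v\in C.$$
The vertices of $C$ have no neighbor in $F$, because $T$ is independent. Thus (C2) forces $|C|=1$.

(2) $\Rightarrow$ (3). Take $T^\circ$ to be the union of the singletons, and use Lemma \ref{lem.closure}(2).

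(3) $\Rightarrow$ (1). Suppose that $u\ne v$ violate (C2) for $F$. Then $F\cup\{u\}$ and $F\cup\{v\}$ are independent, and
$$N^-(F\cup\{u\})=N^-(F\cup\{v\})\ne N^-(F).$$
So these two sets belong to the same family $\PP_T$, while their intersection $F$ does not. This contradicts (3).
\end{proof}

The sufficiency of (C1) and (C2) requires no hypothesis on the weights.

\begin{proposition}\label{prop.sufficient}
Let $\D$ be an oriented graph with $d$ sources that satisfies {\rm(C1)} and {\rm(C2)} for every independent set. For every weight function and every field, $R/I(\D)$ is Cohen--Macaulay of dimension $d$, and $I(\D)^{\pol}$ has dual linear quotients. The Hilbert series of $R/I(\D)$ is
$$\frac1{(1-z)^d}\sum_{T\text{ closed}}\ \prod_{v\in T^\circ}z^{\w(v)}\prod_{v\notin T\cup N^-(T)}\big(1+z+\dots+z^{\w(v)-1}\big),$$
where $T^\circ$ is as in Lemma \ref{lem.twins}.
\end{proposition}

\begin{proof}
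By (C1), every closed set has $d$ elements. Fix a closed set $T$. By (\ref{eq.standard}) and Lemma \ref{lem.twins}, the monomials $m\notin I(\D)$ with $F(m)\in\PP_T$ are those that satisfy $T^\circ\subseteq F(m)\subseteq T$ and are divisible by no vertex of $N^-(T)$. They form the disjoint union of the classes
\begin{equation}\label{eq.classes}
b\cdot\prod_{v\in T^\circ}v^{\w(v)}\cdot\Mon(T),
\end{equation}
where $b$ is a monomial in the variables outside $T\cup N^-(T)$ with $\deg_vb<\w(v)$ for all $v$. As $T$ varies, these classes partition the monomials outside $I(\D)$. This gives the Hilbert series.

Order the classes by increasing $|N^-(T)|$ and then by increasing $\deg b$, breaking ties arbitrarily. Suppose that $m$ divides $m'\notin I(\D)$, and let $(T,b)$ and $(T',b')$ index their classes. Since $F(m)\subseteq F(m')$, we have $N^-(T)\subseteq N^-(T')$. If equality holds, then $T=T'$ and $b$ divides $b'$. In either case, the class of $m'$ equals or follows the class of $m$. Lemma \ref{lem.filtration} completes the proof.
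\end{proof}

\begin{theorem}\label{thm.CM}
Let $\D$ be a fully weighted oriented graph. The following are equivalent:
\begin{enumerate}
\item[(a)] $R/I(\D)$ is Cohen--Macaulay;
\item[(b)] $R/I(\D)$ satisfies $(S_2)$;
\item[(c)] conditions {\rm(C1)} and {\rm(C2)} hold for every independent set $F$;
\item[(d)] $I(\D)$ is unmixed and $I(\D)^{\pol}$ has dual linear quotients.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (c) implies (d) by Proposition \ref{prop.sufficient}. Under (d), the ideal $I(\D)^{\pol}$ is sequentially Cohen--Macaulay \cite[Section 8.2]{HHbook}, and hence so is $I(\D)$ \cite{Faridi}. Being unmixed, $I(\D)$ is then Cohen--Macaulay. It remains to show that (b) implies (c).

Assume (b), and let $c$ and $d$ be as in Lemma \ref{lem.Serre}. A closed set $T$ is the maximal member of $Q_{N^-(T)}=\PP_T$, so $|T|=d$ by that lemma. In particular, $|\cl(F)|=|\cl(\emptyset)|$ for every independent set $F$. This is (C1).

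For (C2), we verify condition (2) of Lemma \ref{lem.twins}. Let $T$ be closed, and let $C$ be minimal among the sets $T\cap N^+(a)$, $a\in N^-(T)$. The prime
$$\pp=\big(t_v ~|~ v\in C\cup(V\setminus T)\big)$$
of $S$ has height $c+|C|$. By (\ref{eq.ideal}) and the minimality of $C$, the module $K[Q_{N^-(T)}]_\pp$ is the maximal ideal of a regular local ring of dimension $|C|\geq 1$. It therefore has depth $1$. Lemma \ref{lem.Serre} gives $1\ge\min\{2,|C|\}$, so $|C|=1$.
\end{proof}

In the Cohen--Macaulay case, $J_T$ is generated by $\prod_{v\in T^\circ}v^{\w(v)}$. Thus Theorem \ref{thm.formulas} becomes purely combinatorial.

\begin{corollary}\label{cor.reg}
If $\D$ is fully weighted and $R/I(\D)$ is Cohen--Macaulay, then
$$\reg R/I(\D)=\max_{T\text{ closed}}\Big\{\sum_{v\in T^\circ}\w(v)+\sum_{v\notin T\cup N^-(T)}(\w(v)-1)\Big\}.$$
\end{corollary}

\begin{example}
The ideals from \cite{CNL} correspond to the oriented graph with edges $(x_i,x_j)$ for $1\le i<j\le n$, where $n\geq 2$. Its closed sets are the singletons. We have $\{x_1\}^\circ=\emptyset$ and $\{x_i\}^\circ=\{x_i\}$ for $i\ge2$. We recover that $R/I(\D)$ is Cohen--Macaulay of regularity $1+\sum_{i\ge2}(\w(x_i)-1)$.
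\end{example}

In the next example, the underlying graph is the crossing graph of the chords of a polygon.

\begin{example}\label{ex.polygon}
For $n\ge4$ and all positive integers $\w_{bd}$, the ideal
$$\big(x_{ac}\,x_{bd}^{\w_{bd}} ~\big|~ 1\le a<b<c<d\le n\big)\subseteq K[x_{ij} ~|~ 1\le i<j\le n]$$
is Cohen--Macaulay. To see this, view the $x_{ij}$ as the chords of a convex $n$-gon, and let $\D$ have the edges $(x_{ac},x_{bd})$. The independent sets are the sets of noncrossing chords. The maximal ones are the triangulations, each with $2n-3$ chords. The sides of the polygon are isolated vertices, and
\begin{equation}\label{eq.chords}
N^-(x_{bd})\subseteq N^-(x_{be})\quad\text{for }b<d\le e.
\end{equation}

An independent set $F$ cuts the polygon into cells. Add to $F$ the sides of the polygon and, in each cell, all chords through its smallest vertex. The result is a triangulation $T$. The chord joining the smallest and largest vertices of a cell is in $F$ or is a side, so (\ref{eq.chords}) gives $N^-(T)=N^-(F)$. Hence $\cl(F)=\cl(T)=T$, and (C1) holds.

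Each diagonal $x_{bd}$ of a triangulation $T$ lies in two triangles. One has third vertex $c$ with $b<c<d$, and the other has third vertex $a<b$ or $e>d$. Let $T^\circ$ be the set of diagonals for which the first case occurs. For these, $T\cap N^+(x_{ac})=\{x_{bd}\}$, so every member of $\PP_T$ contains $T^\circ$. For the others, $x_{be}\in T$. Using (\ref{eq.chords}) and descending induction on $d-b$, we get $N^-(T)=N^-(T^\circ)$. So (C2) holds by Lemma \ref{lem.twins}, and Proposition \ref{prop.sufficient} applies.
\end{example}

By Theorem \ref{thm.pieces} and (\ref{eq.ideal}), the associated primes of the edge ideal of a fully weighted oriented graph are generated by the complements of the closed sets. Thus (C1) expresses unmixedness, which was characterized by means of strong vertex covers in \cite{PRT}. The conjecture of \cite{PRT} would replace (C2) by the Cohen--Macaulayness of $I(G)$. This is not possible, even for fully weighted graphs.

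\begin{example}\label{ex.PRT}
Let $\D$ have sources $s_1,s_2,s_3$ and six further vertices of weight $2$, with
\begin{align*}
N^-(v)&=\{s_1\},& N^-(u)&=\{s_1,v,v'\},& N^-(y)&=\{s_1,v,u\},\\
N^-(v')&=\{s_2\},& N^-(u')&=\{s_2,v,v'\},& N^-(z)&=\{s_1,s_2,s_3\}.
\end{align*}
The vertex set is the union of the ordered cliques $(s_1,v,u,y)$, $(s_2,v',u')$ and $(s_3,z)$. Let $F$ be independent. If $v'\in N^-(F)$, then $v\in N^-(F)$. If $v\in N^-(F)$, then $v'$ or $u$ is in $N^-(F)$. If $s_3\in N^-(F)$, then $z\in F$. It follows that in each clique the first vertex outside $N^-(F)$ is a source of $\D_F$. So (C1) holds, and $I(\D)$ is unmixed.

The independence complex of $G$ is the union of two cones, one with apex $s_3$ over a connected graph, and one with apex $z$ over the path $v,v',y,u',u$. They meet in this path, so $I(G)$ is Cohen--Macaulay. However, $u$ and $u'$ violate (C2) for $F=\{z\}$. Hence $I(\D)$ is not Cohen--Macaulay.
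\end{example}

\begin{corollary}\label{cor.coNP}
Deciding whether the edge ideal of a fully weighted oriented graph is Cohen--Macaulay is coNP-complete.
\end{corollary}

\begin{proof}
A violation of (C1) or (C2) by a given $F$ can be checked in polynomial time, so the problem is in coNP.

Let $\varphi$ be a formula in conjunctive normal form, with literals $p_1,\bar p_1,\dots,p_n,\bar p_n$ and clauses $c_1,\dots,c_k$. Form the ordered cliques
$$(s_i,p_i,\bar p_i)\ \text{ for }1\le i\le n,\qquad (s,z),\qquad (s_0,c_1,\dots,c_k),$$
with all edges directed forward. Add the edge $(s_0,z)$ and an edge from each clause to each of its literals. Give all vertices weight $2$. Each clique contains exactly one source. We call the cliques other than the last one \emph{small}; the source of a small clique has no neighbor outside it.

Let $F$ be independent. Then $\cl(F)$ meets each small clique, either in its source or in a vertex of $F$. It meets the last clique unless that clique is contained in $N^-(F)$. This happens exactly when $z\in F$ and the literals in $F$ satisfy every clause. So (C1) holds for all $F$ if and only if $\varphi$ is unsatisfiable.

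Two vertices violating (C2) would be nonadjacent, so they would lie in different cliques, one of them small. That clique is disjoint from $F$. Its source is therefore a vertex of $\D_F$, and it is an in-neighbor of just one of the two vertices. Thus (C2) always holds, and the result follows from Theorem \ref{thm.CM}.
\end{proof}

Finally, we show that Theorem \ref{thm.CM} can fail even when no two light vertices are adjacent.

\begin{example}\label{ex.light}
For $i=1,2,3$, form the ordered clique $(a_i,b_i,x_i,y_i)$ with all edges directed forward. Add the edges $(a_i,x_j)$ and $(b_i,y_j)$ for $i\ne j$. Give the $x_i$ weight $1$ and all other vertices weight $2$.

The independence complex $\Delta$ of $G$ is a union of four octahedral $2$-spheres, on the pairs of letters $\{a,b\}$, $\{b,x\}$, $\{x,y\}$ and $\{y,a\}$. Cyclically consecutive spheres share a triangle, and opposite ones are disjoint. So $\Delta$ is connected with connected vertex links, and $\widetilde H_1(\Delta;K)\ne0$. Thus $K[\Delta]$ satisfies $(S_2)$ but is not Cohen--Macaulay.

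The complexes in Lemma \ref{lem.sum} arise from $\Delta$ by deleting the out-neighbors of some of the $a_i$ and $b_i$. Doing so for a nonempty set of the $b_i$ leaves two $2$-dimensional joins of point sets glued along $\{b_1,b_2,b_3\}$, and this complex is Cohen--Macaulay. Doing so in addition for some of the $a_i$ passes to the star of a face. Hence all summands in Lemma \ref{lem.sum} have dimension $3$ and satisfy $(S_2)$. It follows that $R/I(\D)$ satisfies $(S_2)$ but is not Cohen--Macaulay.
\end{example}

\section{Oriented graphs with whiskers}\label{whisker-section}

In this section the weights are again arbitrary. We prove the statement predicted in \cite[Remark 4.5]{HLMRV} by a second application of Lemma \ref{lem.filtration}.

\begin{theorem}\label{thm.whiskers}
Let $\D$ be a weighted oriented graph whose underlying graph has a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ in which every $y_i$ is a leaf. Then $I(\D)^{\pol}$ has dual linear quotients, and $R/I(\D)$ is sequentially Cohen--Macaulay.
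\end{theorem}

\begin{proof}
Write the generator of $I(\D)$ that comes from $\{x_i,y_i\}$ as $x_i^{c_i}y_i^{e_i}$. Let $m=\prod_ix_i^{a_i}y_i^{b_i}$ be a monomial. Call an index $i$ \emph{blocked} if $a_j>0$ for some $j$ with $(x_j,x_i)\in E$, and set
$$W(m)=\{i ~|~ a_i\ge c_i\},\qquad B(m)=\{i\in W(m) ~|~ i\text{ is blocked}\}.$$
Then $m\notin I(\D)$ if and only if
\begin{equation}\label{eq.whisker}
b_i<e_i\ \text{ for all }i\in W(m),\qquad\text{and}\qquad a_i<\w(x_i)\ \text{ for all blocked }i.
\end{equation}
For $m\notin I(\D)$, define
\begin{align*}
Z(m)&=\{x_i ~|~ i\in W(m)\setminus B(m)\}\cup\{y_i ~|~ i\notin W(m)\},\\
m^\circ&=\prod_{i\in B(m)}x_i^{a_i}\prod_{i\notin B(m)}x_i^{\min\{a_i,c_i\}}\prod_{i\in W(m)}y_i^{b_i}.
\end{align*}
Then $m\in m^\circ\Mon(Z(m))$ and $|Z(m)|=r-|B(m)|$.

Let $\widetilde m\in m^\circ\Mon(Z(m))$. Since every $c_i\ge1$, the monomials $m$ and $\widetilde m$ are divisible by the same variables $x_j$, so they have the same blocked indices. They also have the same set $W$, and hence the same set $B$. The exponents that occur in (\ref{eq.whisker}) are the same for both. Thus $\widetilde m\notin I(\D)$, $\widetilde m^\circ=m^\circ$ and $Z(\widetilde m)=Z(m)$.

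It follows that the classes $m^\circ\Mon(Z(m))$ partition the monomials outside $I(\D)$, and that each class is determined by $m^\circ$. The exponents of $m^\circ$ are bounded by (\ref{eq.whisker}), so there are finitely many classes.

Order the classes by increasing $|B(m)|$ and then by increasing $\deg m^\circ$, breaking ties arbitrarily. Condition (2) of Lemma \ref{lem.filtration} holds because $|Z(m)|=r-|B(m)|$. For condition (1), suppose that $m$ divides $m'\notin I(\D)$. Then $W(m)\subseteq W(m')$ and $B(m)\subseteq B(m')$. If $B(m)\ne B(m')$, the class of $m'$ follows that of $m$. If $B(m)=B(m')$, the formula for $m^\circ$ shows that $m^\circ$ divides $(m')^\circ$, so the class of $m'$ equals or follows that of $m$. Lemma \ref{lem.filtration} now gives both assertions.
\end{proof}

\begin{remark}
By Lemma \ref{lem.filtration}, the ring in Theorem \ref{thm.whiskers} is Cohen--Macaulay exactly when $B(m)=\emptyset$ for all $m\notin I(\D)$. If $i\in B(m)$, then $c_i\le a_i<\w(x_i)$. So $(x_i,y_i)\in E$, $\w(x_i)\ge2$, and $x_i$ has an in-neighbor $x_j$. Conversely, under these conditions $x_ix_j\notin I(\D)$ and $i\in B(x_ix_j)$. This recovers the criterion of \cite[Theorem 3.1]{HLMRV}.
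\end{remark}

\begin{example}
For unweighted graphs, adding whiskers at the vertices of a vertex cover already gives a sequentially Cohen--Macaulay graph \cite{FH}. Theorem \ref{thm.whiskers} has no such extension. Consider
$$I(\D)=(x_2x_1^2,\ x_4x_1^2,\ x_2x_3^2,\ x_4x_3^2,\ x_1y_1,\ x_3y_3),$$
whose underlying graph is a $4$-cycle with whiskers at $x_1$ and $x_3$. The summand of Lemma \ref{lem.sum} for $b=x_1x_3$ is the Stanley--Reisner ring of two disjoint edges. It is not sequentially Cohen--Macaulay, and therefore neither is $R/I(\D)$.
\end{example}

We do not know whether Theorem \ref{thm.CM} has a sequential analogue, that is, whether $I(\D)^{\pol}$ has dual linear quotients whenever $\D$ is fully weighted and $R/I(\D)$ is sequentially Cohen--Macaulay.

\end{document}
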